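# Optical lattice with two atomic densities at arbitrary filling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The heterophase state of an optical lattice, made of mesoscopic regions with two different densities, has been predicted to be stable only below half filling. That prediction uses the mean-field approximation and neglects tunneling. Here the same averaged Hamiltonian is treated without either approximation, with tunneling allowed along one or two axes. It is proved that every summable repulsion produces globally stable two-density states above half filling, up to fillings arbitrarily close to one. For nearest-neighbor repulsion without tunneling, the sharp low-temperature stability interval is found, and it ends at $1-\sqrt2/4$. For sufficiently steep power-law repulsion, in any dimension, every filling factor between zero and one admits a stable two-density state at a suitable temperature and tunneling amplitude.

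## 1 Introduction

Cold atoms in optical lattices realize lattice models whose filling, tunneling, and interactions can be tuned over wide ranges [1,2]. Dipolar and other long-range forces couple atoms that occupy different sites [3].

One of the states proposed for such systems is a heterophase mixture, in which mesoscopic regions of two densities appear and disappear at random places. Averaging over their configurations gives an effective Hamiltonian that depends on the volume fractions of the phases [4]. Yukalov and Yukalova introduced a lattice gas of this type in Ref. [5] and applied it to optical lattices in Ref. [6]. They omitted tunneling, used the mean-field approximation, and solved the resulting equations numerically. They concluded that the mixture is stable only for repulsive interactions and filling factors $\nu<1/2$, the compressibility being negative at larger filling. The restriction to low filling is retained in the recent reviews [7,8]. Exactly solvable heterophase models have been studied for ferromagnets [9].

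In the present paper, we show that half filling is not a boundary of the model. We keep the averaged Hamiltonian of Ref. [6], restore tunneling, and look for the global minimum of the exact grand potential. Any summable repulsion then gives stable two-density states at all fillings close to one. A repulsion acting between all pairs of sites also gives them at all small fillings. When the nearest-neighbor term dominates such a repulsion, the whole interval $0<\nu<1$ is covered.

The mechanism at high filling is that dilute holes avoid each other at almost no cost, so that they can collect in one of the phases. Our estimate of this cost uses the trial functions of Jastrow and Dyson [10,11]. The weakness of the effective interaction in low-dimensional dilute Bose gases is well known [12], and dilute lattice bosons have been treated rigorously in Ref. [13]. The feedback through the volume fraction resembles the Larkin–Pikin coupling to a uniform strain [14].

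## 2 Heterophase lattice with tunneling

We consider hard-core bosons on $\mathbb Z^d$, with operators $b_j$ and $n_j=b_j^\dagger b_j$. The two phases have the geometric probabilities $w_1+w_2=1$ and the Hamiltonians

$$
H_\alpha=w_\alpha(K-\mu N)+w_\alpha^2U\qquad(\alpha=1,2), \tag{1}
$$

where $N=\sum_jn_j$ and

$$
K=-t\sum_{\langle ij\rangle}(b_i^\dagger b_j+b_j^\dagger b_i),\qquad
U=\frac12\sum_{i\ne j}\Phi_{i-j}n_in_j . \tag{2}
$$

This is the single-band form of Eq. (2) of Ref. [6], and at $t=0$ it is Eq. (11) of that paper. The bonds $\langle ij\rangle$ run along $q$ of the axes, with $q=1$ or $2$, and $t\ge0$ is arbitrary. Ordinary chains and square lattices are included, as are cubic lattices that are deep in one direction. The interaction acts in all directions and satisfies

$$
\Phi_r=\Phi_{-r}\ge0,\qquad 0<\Phi\equiv\sum_{r\ne0}\Phi_r<\infty. \tag{3}
$$

For a translation-invariant state $\omega$, let $\rho,\kappa,u$ be the averages of $N,K,U$ per site, and let $s\in[0,\ln2]$ be the entropy per site. These states form a compact set, on which $\rho,\kappa,u$ are continuous and $s$ is upper semicontinuous. By the Gibbs variational principle [15], the exact grand potential per site is the minimum of

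$$
\Omega=\sum_{\alpha}\left[w_\alpha(\kappa_\alpha-\mu\rho_\alpha)+w_\alpha^2u_\alpha-Ts_\alpha\right] \tag{4}
$$

over two such states $\omega_1,\omega_2$. The probabilities are fixed by minimizing the same quantity [4,6]. We label the phases so that $w\equiv w_1\le1/2$, and write

$$
v=1-w,\qquad x=\rho_1,\qquad y=\rho_2,\qquad \nu=wx+vy. \tag{5}
$$

An *equilibrium state* is a global minimizer $(w,\omega_1,\omega_2)$ of (4). It is *pure* if $w=0$, and it is a *two-density state* if $w>0$ and $x\ne y$. A choice of parameters $P=(\mu,T,t,\{\Phi_r\})$ is a *heterophase point* if all its equilibrium states are two-density states.

Let $I(P)$ be the interval between the smallest and largest equilibrium fillings at $P$. It consists of the slopes $-\partial\Omega/\partial\mu$ of the minimized potential, which is concave in $\mu$. Hence it is nondecreasing in $\mu$ and is a single number for all but countably many $\mu$. We say that the two-density state is *stable at filling $\nu$* if $\nu\in I(P)$ for a heterophase point $P$. If $I(P)$ is not a single number, the point lies at a first-order transition between two-density states. The sample may then be a macroscopic mixture of these, every part of which is heterophase.

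Two general properties will be used repeatedly.

**(A)** Functional (4) is lower semicontinuous on a compact set. It is continuous in $P$, uniformly in its arguments, if interactions are measured by the norm $\sum_r|\Phi_r|$. Therefore, when $P_n\to P$, every limit point of equilibrium states at $P_n$ is an equilibrium state at $P$. Since the condition "$w=0$ or $x=y$" is closed, the heterophase points form an open set.

**(B)** Suppose a continuous path of heterophase points starts where all equilibrium fillings are below $\nu$ and ends where all are above $\nu$. By (A), the subsets $\{\min I\le\nu\}$ and $\{\max I\ge\nu\}$ of the path are closed. They are nonempty and cover the path, so they intersect. Thus the two-density state is stable at filling $\nu$. By (A), the path can first be shifted slightly, so as to make $T$ and $t$ positive.

The particle–hole transformation $b_j\leftrightarrow b_j^\dagger$ preserves $\kappa$ and $s$. It sends $\rho$ to $1-\rho$ and $u$ to $u+\Phi(1/2-\rho)$. Since the transformed $u$ is nonnegative, every state obeys

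$$
u\ge\Phi(\rho-1/2)_+ , \tag{6}
$$

where $z_+=\max(z,0)$. For a phase of probability $a>0$, the transformation changes (4) by $a(2\rho-1)(\mu-a\Phi/2)$. In equilibrium, therefore,

$$
(2\rho-1)(\mu-a\Phi/2)\ge0. \tag{7}
$$

When $t=0$ and $T>0$, we may replace each state by its diagonal part, which has the same $\rho$ and $u$ and no smaller entropy. The potential at fixed $w$ is then given by

$$
-\frac{\Omega(w)}T=p\Big(\frac{w\mu}T,\frac{w^2}T\Big)+p\Big(\frac{v\mu}T,\frac{v^2}T\Big),\qquad
p(m,\lambda)=\max_\omega\,(s+m\rho-\lambda u). \tag{8}
$$

The function $p$ is convex. By the Lanford–Ruelle theorem [16], every maximizer is a Gibbs measure. Given all other occupation numbers, the origin is occupied with the probability

$$
\sigma(m-\lambda h),\qquad \sigma(z)=\frac1{1+e^{-z}},\qquad h=\sum_{r\ne0}\Phi_rn_r. \tag{9}
$$

In particular, $\rho>0$ and $u>0$. If $\Phi_r\ge V$ for some $r$, conditioning on $n_r$ gives

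$$
\rho\le\sigma(m)(1-\rho)+\rho\,e^{m-\lambda V}. \tag{10}
$$

Moreover, inequality (7) is now strict unless $\mu=a\Phi/2$. Indeed, if $\rho=1/2$, the transformed state is also a maximizer. It obeys (9) both with $m$ and with $\lambda\Phi-m$, which forces $m=\lambda\Phi/2$.

Finally, *there is no pure equilibrium state when $t=0$, $T>0$, and $0\le\mu<\Phi/2$.* In such a state, $\omega_1$ would be the maximal-entropy state $\omega_0$, with independent sites and density $1/2$. Also, $y\le1/2$ by (7). Increasing $w$ at fixed states would then lower the potential, since

$$
\frac{\partial\Omega}{\partial w}\Big|_{w=0}=-\mu\left(\frac12-y\right)-2u_2<0. \tag{11}
$$

## 3 Stability above half filling

We first need the energy of a dilute gas, counted from the bottom of the band. Put

$$
K_+=K+2qtN=t\sum_{\langle ij\rangle}(b_i-b_j)^\dagger(b_i-b_j)\ge0. \tag{12}
$$

Let $E(a,\eta)\ge0$ be the minimal energy per site of $aK_++a^2U$ at density $\eta$. It is nondecreasing in $a$, and $E(a,0)=0$.

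Take an even function $f:\mathbb Z^d\to[0,1]$, with $f(0)=0$ and $f=1$ outside a finite set. On a large torus, assign to each set $X$ of occupied sites the amplitude

$$
\Psi(X)=z^{|X|/2}\prod_{\{i,j\}\subset X}f(i-j). \tag{13}
$$

Then $(b_i\Psi)(X)=\sqrt z\,F_i(X)\Psi(X)$, where $F_i(X)=\prod_{l\in X}f(i-l)$. In the normalized state, this gives

$$
\langle n_i\rangle=z\langle F_i^2\rangle\le z,\qquad
\langle n_in_j\rangle\le z^2f(i-j)^2\quad(i\ne j). \tag{14}
$$

Since $F_i^2\ge1-\sum_{l\in X}[1-f(i-l)^2]$, the density is $\eta=z+O(z^2)$. Also, $|F_i-F_j|\le\sum_{l\in X}|f(i-l)-f(j-l)|$. Squaring this and using (14), we obtain

$$
\langle(b_i-b_j)^\dagger(b_i-b_j)\rangle=z\langle(F_i-F_j)^2\rangle
\le z^2\sum_l[f(i-l)-f(j-l)]^2+O(z^3).
$$

The errors are uniform in the volume. Passing to an infinite-volume limit point yields

$$
E(1,\eta)\le\eta^2\Big[tD(f)+\frac12\sum_{r\ne0}\Phi_rf(r)^2\Big]+O(\eta^3), \tag{15}
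$$

where $D(f)=\sum_{k=1}^q\sum_r[f(r+e_k)-f(r)]^2$ and $e_k$ are the unit vectors of the tunneling axes.

Split $r=(r_\parallel,r_\perp)$, with $r_\parallel\in\mathbb Z^q$. Choose $f=1$ for $|r_\perp|>R$, and otherwise

$$
f(r)=\min\left\{1,\frac{[\ln(|r_\parallel|/R)]_+}{\ln M}\right\}.
$$

This function vanishes for $|r|\le R$, and $D(f)\le C_R/\ln M$ because $q\le2$. Taking first $R$ large, then $M$ large, and then $z$ small, we find

$$
\inf_{0<\eta<1}\frac{E(1,\eta)}{\eta^2}=0. \tag{16}
$$

Now set $T=0$ and choose the chemical potential

$$
\mu=\mu_s(t)\equiv\Phi/2+2qt. \tag{17}
$$

After the particle–hole transformation, a phase of probability $a$ and hole density $\eta$ has the minimal contribution

$$
-a\mu_s+a^2\Phi/2+a\Phi(1/2-a)\eta+E(a,\eta).
$$

With the notation $\eta_1=1-x$, $\eta_2=1-y$, $\varepsilon=1/2-w$, and $\Omega_s=\Phi/4-\mu_s$, the sum of the two contributions becomes

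$$
\Omega-\Omega_s=\Phi\varepsilon^2+\Phi\varepsilon(w\eta_1-v\eta_2)+E(w,\eta_1)+E(v,\eta_2). \tag{18}
$$

Try $\eta_1=0$, $\eta_2=\eta$, and $v=1/(2-\eta)$, so that $\varepsilon=v\eta/2$. Then

$$
\Omega-\Omega_s=E(v,\eta)-\frac{\Phi v^2\eta^2}4\le E(1,\eta)-\frac{\Phi\eta^2}{16}. \tag{19}
$$

By (16), this is negative for a suitable $\eta$. Hence every equilibrium state has $\Omega<\Omega_s$.

This excludes $w=1/2$, where all terms of (18) are nonnegative. It also excludes $w=0$, where (6) gives

$$
\Omega-\Omega_s\ge\frac\Phi4-\frac{\Phi\eta_2}2+\Phi\Big(\eta_2-\frac12\Big)_+=\frac\Phi2\Big|\eta_2-\frac12\Big|\ge0 .
$$

For $0<w<1/2$, holes in the first phase strictly increase (18), so $\eta_1=0$. The negativity of (18) then requires $\eta_2>0$. Finally, $y\ge1/2$ by (7), because $\mu_s>v\Phi/2$. Thus every equilibrium state satisfies

$$
0<w<\frac12,\qquad x=1,\qquad \frac12\le y<1,\qquad \nu\ge\frac{1+w}2>\frac12. \tag{20}
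$$

Let us follow these states as $t$ grows. The negativity of (18) implies $E(v,\eta_2)<\Phi v^2\eta_2^2/4\le\Phi/4$. For a lower bound, we keep only the terms of (12) along one axis. The resulting chains are equivalent to free fermions [17], whence

$$
E(v,\eta_2)\ge t\left(\eta_2-\frac{\sin\pi\eta_2}{\pi}\right).
$$

Consequently, $\eta_2\to0$ and $\nu=1-v\eta_2\to1$ as $t\to\infty$. Denote by $\nu_1<1$ the largest equilibrium filling at the initial point $t=0$ of line (17). Property (B) now gives the following.

**Result 1.** *For every repulsion (3) and every $t\ge0$, the point $\mu=\mu_s(t)$, $T=0$ is a heterophase point with filling above one-half. The two-density state is stable at every filling $\nu_1<\nu<1$, for suitable $T>0$ and $t>0$.*

The threshold can be bounded explicitly. For $\Phi_r\propto|r|^{-\gamma}$ and $t=0$, place the holes on the sublattice $L\mathbb Z^d$. Then $\eta=L^{-d}$ and $E(v,\eta)\le\Phi v^2\eta^2L^{d-\gamma}/2$. Insert this into the equality in (19). On the other hand, (18) gives $\Omega-\Omega_s\ge-\Phi(1-\nu)^2/4$ in equilibrium. Comparing the two bounds, for $L^{\gamma-d}>2$, we get

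$$
\nu_1\le1-\frac{\sqrt{1-2L^{d-\gamma}}}{2L^d-1}. \tag{21}
$$

For dipolar forces, $\gamma=3$, this yields $\nu_1<0.77$ in a chain ($L=2$) and $\nu_1<0.97$ on the square lattice ($L=3$).

## 4 Stability at low filling

We now put $t=0$ and $\mu=0$, and let $V>0$ be any number such that $\Phi_{r_0}\ge V$ for some $r_0$. Write $g(\lambda)=p(0,\lambda)$.

For a maximizer in (8) at $m=0$, Eq. (9) and Jensen's inequality give

$$
1-\rho=\langle n_0e^{\lambda h}\rangle\ge\rho\,e^{2\lambda u/\rho},
$$

since $\langle n_0h\rangle=2u$. The elementary inequality $\ln\xi\le0.28(1+\xi)$ then yields

$$
2\lambda u\le\rho\ln\frac{1-\rho}\rho\le0.28. \tag{22}
$$

Thus $-g'(\lambda)\le0.14/\lambda$ almost everywhere. In equilibrium, $\Omega(w)\le\Omega(0)$, so that

$$
\ln2-g(w^2/T)\le g(v^2/T)-g(1/T)\le0.28\ln(1/v)<0.2. \tag{23}
$$

To bound $g$ from above, keep only the repulsion $V$ between sites that differ by $\pm r_0$. The lattice splits into chains, whose transfer matrix gives

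$$
g(\lambda)\le\ln\left[\frac{1+c}2+\sqrt{1+\frac{(1-c)^2}4}\,\right],\qquad c=e^{-\lambda V}. \tag{24}
$$

At $\lambda V=3$, the bracket is smaller than $1.633$. Since $g$ is nonincreasing, $\ln2-g(\lambda)>0.2$ for all $\lambda V\ge3$. Comparison with (23) shows that

$$
w<\sqrt{3T/V}. \tag{25}
$$

Let $0<T\le V/300$. Then $w<0.1$, and (23) improves to $\ln2-g(w^2/T)<0.03$. The entropy per site does not exceed the single-site entropy, hence

$$
g(w^2/T)\le s_1\le\ln2-2(x-1/2)^2 .
$$

It follows that $x>0.37$. For the second phase, (10) reads $y\le(1-y)/2+ye^{-243}$, so $y<0.34$. By (11), $w>0$. All these points are therefore heterophase.

As $T\to0$, Eqs. (22) and (25) give $u_2\to0$ and $w\to0$. If all $\Phi_r$ are positive, then $\langle n_0n_r\rangle\to0$ in the second phase for each $r\ne0$. The atom number in a block of $B$ sites obeys $N_B\le1+N_B(N_B-1)/2$, so $\limsup y\le1/B$ for every $B$. Hence $\nu\to0$. Let $\nu_2>0$ be the smallest equilibrium filling at $T=V/300$. Using (B), we arrive at the second result.

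**Result 2.** *For every repulsion (3), all points with $t=\mu=0$ and $0<T\le V/300$ are heterophase. If $\Phi_r>0$ for all $r\ne0$, the two-density state is stable at every filling $0<\nu<\nu_2$, for a suitable $T>0$.*

## 5 Stability interval for nearest-neighbor repulsion

In this section, $t=0$ and $\Phi_r=V$ for $|r|=1$, with no other interactions, so that $\Phi=2dV$.

We begin with $T=0$. Bound (6) is attained by mixing the checkerboard state with the empty or the full lattice. For $0<\mu<\Phi$, minimization over the densities gives

$$
\Omega(w)=-\frac\mu2-\frac12\left[w(\mu-w\Phi)_++v(\mu-v\Phi)_+\right]. \tag{26}
$$

The bracket is the largest of the numbers

$$
0,\qquad w(\mu-w\Phi),\qquad v(\mu-v\Phi),\qquad \mu-\Phi(w^2+v^2).
$$

The second has the maximum $\mu^2/4\Phi$ at $w=\mu/2\Phi$, and the third always stays below this value. The fourth has the maximum $\mu-\Phi/2$ at $w=1/2$. The two maxima cross at $\mu_c=(2-\sqrt2)\Phi$. For $0<\mu<\mu_c$, the equilibrium is consequently

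$$
w=\frac\mu{2\Phi},\qquad x=1,\qquad y=\frac12,\qquad \nu=\frac12+\frac\mu{4\Phi}. \tag{27}
$$

Its compressibility is positive and finite. At $\mu_c$, the filling jumps from

$$
\nu_c=1-\frac{\sqrt2}4\approx0.646
$$

to one, the competing state being the full lattice with $x=y=1$.

Next we show that *for each $0<\mu_1<\mu_c$ there is $T_1>0$ such that all points with $0\le\mu\le\mu_1$ and $0<T\le T_1$ are heterophase.* Suppose the contrary, and take a sequence of exceptional points with $T\to0$. By (A) and (27), $\mu\to0$ along this sequence. Pure states are then excluded by (11), so there are equilibrium states with $w>0$ and $x=y$.

Compare such a state with the trial state $(0,\omega_0,\omega_2)$. The terms containing $\mu$ cancel, and minimality gives

$$
T(\ln2-s_1)+w^2u_1\le(1-v^2)u_2\le2wu_2. \tag{28}
$$

For $\mu\le V/10$, Eq. (9) bounds the probability of occupying a site next to an occupied one, in the second phase, by $e^{(v\mu-v^2V)/T}\le e^{-V/5T}$. Hence $u_2\le dVe^{-V/5T}$.

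Inequality (28) then forces $s_1\to\ln2$. Since $\omega_0$ is the only state of maximal entropy, $x\to1/2$ and $u_1\to\Phi/8$. It also gives $w\le2u_2/u_1$, so that $w/T\to0$.

By (7), $y\le1/2$, and so $x\le1/2$. The strict form of (7) requires $\mu\le w\Phi/2$, whence $\mu/T\to0$. But then (10) gives $\limsup y\le1/3$, contradicting $y=x\to1/2$. This proves the assertion.

To find the corresponding fillings, let $p_\infty(m)=\lim_{\lambda\to\infty}p(m,\lambda)$. This is the pressure of the gas with nearest-neighbor exclusion at fugacity $e^m$. Denote its left and right derivatives at $m=0$ by $\nu_0^-$ and $\nu_0^+$. They coincide unless that gas has a density jump exactly at unit fugacity, and (10) gives $\nu_0^+\le1/3$. In a chain, $\nu_0^\pm=(5-\sqrt5)/10\approx0.276$.

Slopes of converging convex functions accumulate between the one-sided derivatives of the limit. Together with (25), this gives $\limsup_{T\to0}\nu\le\nu_0^+$ at $\mu=0$. At $\mu=\mu_1$, the filling tends to $1/2+\mu_1/4\Phi$. By (B), every filling between $\nu_0^+$ and $\nu_c$ is stable at all sufficiently low temperatures.

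Both ends of this interval are sharp. No filling in $(\nu_c,1)$ occurs at $T=0$. By (A) and monotonicity in $\mu$, a fixed filling from this range is not carried by any single equilibrium state at low $T$.

Now let $0<\nu<\nu_0^-$, and choose $m_0>0$ such that the left derivative of $p_\infty$ at $-m_0$ exceeds $\nu$. For $m=\mu/T\le-m_0$, convexity and (9) give

$$
\begin{aligned}
p(wm,w^2/T)&\le p(wm,0)\le v\ln2+w\,p(m,0),\\
p(vm,v^2/T)&\le v\,p(m,1/T)+w\,p(0,1/T)+\frac{2w\,dV}{T}\,e^{-V/4T}.
\end{aligned}
$$

The last term bounds the effect of changing the coupling from $v^2/T$ to $1/T$, since $u\le dVe^{-V/4T}$ throughout that range. Adding the two inequalities, we find

$$
\frac{\Omega(w)-\Omega(0)}T\ge w\left\{\int_m^0\left[\sigma(m')-\frac{\partial p(m',1/T)}{\partial m'}\right]dm'-\frac{2dV}Te^{-V/4T}\right\}. \tag{29}
$$

The integrand is nonnegative by (9). By (10), it exceeds a positive constant on $[-m_0,0]$ at low $T$. Thus, at low $T$, only pure states are in equilibrium for all $m\le-m_0$. Their filling at $m=-m_0$ exceeds $\nu$, so monotonicity places the filling $\nu$ in this pure region.

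**Result 3.** *For nearest-neighbor repulsion without tunneling, in any dimension, the two-density state is stable at each filling*

$$
\nu_0^+<\nu<1-\frac{\sqrt2}4
$$

*for all sufficiently small $T>0$. At each filling $0<\nu<\nu_0^-$, the low-temperature equilibrium is pure. At each filling $\nu_c<\nu<1$, the sample at low temperature separates macroscopically into a two-density part and an almost full part.*

## 6 Stability at arbitrary filling

The three regimes can now be joined. Consider the interaction

$$
\Phi_r=V\delta_{|r|,1}+W_r,\qquad W_r=W_{-r}>0,\qquad W\equiv\sum_{r\ne0}W_r<\infty. \tag{30}
$$

First omit the tail $W_r$ and put $t=0$. Take $\mu_1=dV$, which is below $\mu_c$, and choose the corresponding $T_1\le V/300$ of Sec. 5. The two segments

$$
\{0\le\mu\le dV,\ T=T_1\},\qquad\{\mu=dV,\ 0\le T\le T_1\}
$$

form a compact set of heterophase points. By (A), there is $\delta_d>0$ such that they remain heterophase for every tail with $W\le\delta_dV$. Decreasing $\delta_d$ if necessary, the same holds for the short segment $T=0$, $dV\le\mu\le dV+W/2$. Its right end is precisely $\mu_s(0)=\Phi/2$.

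For interaction (30), we have thus obtained the following continuous path of heterophase points.

1. At $t=\mu=0$, raise $T$ from an arbitrarily small value to $T_1$ (Result 2).
2. At $t=0$ and $T=T_1$, raise $\mu$ to $dV$.
3. At $t=0$ and $\mu=dV$, lower $T$ to zero.
4. At $t=T=0$, raise $\mu$ to $\Phi/2$.
5. At $T=0$, increase $t$ along the line $\mu=\mu_s(t)$ (Result 1).

The filling is arbitrarily close to zero at the beginning of the path and arbitrarily close to one at its end. Property (B) gives our main result.

**Result 4.** *In every dimension $d$, there is $\delta_d>0$ with the following property. For any fixed interaction (30) with $W\le\delta_dV$, and for every filling factor*

$$
0<\nu<1,
$$

*there are $T>0$ and $t>0$ at which the two-density state is stable at filling $\nu$.*

This includes every power law $\Phi_r=V|r|^{-\gamma}$ with sufficiently large $\gamma$, since $W/V=\sum_{|r|>1}|r|^{-\gamma}\to0$ as $\gamma\to\infty$. For purely nearest-neighbor repulsion, the same path covers all fillings $\nu_0^+<\nu<1$.

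## 7 Comparison with pure state and mean-field theory

Our notion of stability should be compared with the tests used in Ref. [6]. Let $F_1(\nu)$ be the exact free energy of the one-phase system. The value of (4) at $w=0$ lies below the one-phase grand potential by $T\ln2$. At a heterophase point the minimum is lower still, so for $\nu\in I(P)$

$$
F(\nu)=\Omega+\mu\nu<F_1(\nu)-T\ln2. \tag{31}
$$

The equilibrium free energy $F$ is convex in $\nu$ and concave in $T$. The compressibility and specific heat are therefore nonnegative wherever they exist. The compressibility is finite for almost every $\mu$, though not at a first-order transition.

The heterophase condition of Ref. [6] requires $\langle\partial^2H/\partial w^2\rangle>0$, that is, $u_1+u_2>0$. It holds at every heterophase point. Otherwise (4) would be linear in $w$ at fixed states, and $w=0$ would also be a minimizer.

Equation (19) shows what the mean-field approximation misses. Collecting the holes in one phase gains the energy $\Phi v^2\eta^2/4$. The approximation charges these holes the interaction energy $\Phi v^2\eta^2/2$, which is twice the gain. By (16), the true cost can be an arbitrarily small fraction of the gain.

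Correlations also matter at low filling. The mean-field mixture persists down to zero temperature for $\nu<0.32$ [6]. In the exact nearest-neighbor model, it is absent at low temperature for $\nu<\nu_0^-$. An infinite-range tail, however weak, restores it at such fillings in a suitable temperature range.

## 8 Conclusion

We have studied the two-density state of an optical lattice without the mean-field approximation and with tunneling taken into account. The restriction to fillings below one-half does not survive. Every summable repulsion gives globally stable two-density states up to fillings arbitrarily close to one. For nearest-neighbor repulsion without tunneling, the low-temperature stability interval extends from the density of the exclusion gas at unit fugacity to $1-\sqrt2/4$. For a dominant nearest-neighbor repulsion with a positive tail, temperature and tunneling can be chosen to stabilize the two-density state at any filling.

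As in Ref. [6], the averaged Hamiltonian is taken as the starting point, so the results do not determine the sizes or lifetimes of the droplets. We have not computed $\delta_d$. For dipolar forces in one and two dimensions, both ends of the filling range are covered, while the intermediate range is not determined. The case of strong tunneling along all three axes also remains open.

## References

[1] O. Morsch and M. Oberthaler, Rev. Mod. Phys. **78**, 179 (2006).

[2] I. Bloch, J. Dalibard, and W. Zwerger, Rev. Mod. Phys. **80**, 885 (2008).

[3] M.A. Baranov, M. Dalmonte, G. Pupillo, and P. Zoller, Chem. Rev. **112**, 5012 (2012).

[4] V.I. Yukalov, Phys. Rep. **208**, 395 (1991).

[5] V.I. Yukalov and E.P. Yukalova, *Chaotic lattice-gas model*, arXiv:cond-mat/9711283.

[6] V.I. Yukalov and E.P. Yukalova, *Optical lattice with heterogeneous atomic density*, arXiv:1502.01634.

[7] V.I. Yukalov and E.P. Yukalova, *Models of mixed matter*, arXiv:2303.04044.

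[8] V.I. Yukalov and E.P. Yukalova, *Mesoscopic fluctuations in statistical systems*, arXiv:2601.15782, Sec. 6.3.

[9] A.S. Shumovsky and V.I. Yukalov, Physica A **110**, 518 (1982).

[10] R. Jastrow, Phys. Rev. **98**, 1479 (1955).

[11] F.J. Dyson, Phys. Rev. **106**, 20 (1957).

[12] E.H. Lieb and J. Yngvason, J. Stat. Phys. **103**, 509 (2001).

[13] N. Mokrzański, M. Napiórkowski, and J. Wojtkiewicz, *Ground state energy of the dilute Bose-Hubbard gas on Bravais lattices*, arXiv:2602.16566.

[14] A.I. Larkin and S.A. Pikin, Sov. Phys. JETP **29**, 891 (1969).

[15] R.B. Israel, *Convexity in the Theory of Lattice Gases* (Princeton University Press, Princeton, 1979).

[16] O.E. Lanford and D. Ruelle, Commun. Math. Phys. **13**, 194 (1969).

[17] E. Lieb, T. Schultz, and D. Mattis, Ann. Phys. (N.Y.) **16**, 407 (1961).
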